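\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=32mm]{geometry}
\usepackage{amssymb,enumitem,hyperref}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Wedge}{{\textstyle\bigwedge}}
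\DeclareMathOperator{\Kur}{Kur}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Imag}{Im}

\title{Unobstructed complex nilmanifolds without subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every dimension $n\ge6$ we construct a complex nilmanifold $X$ such that no manifold deformation equivalent to $X$ contains a proper subvariety of positive dimension. All members of this deformation class are nilmanifolds with unobstructed deformations. In particular, there are complex nilmanifolds which cannot be deformed to holomorphic torus bundles.

In dimension six this behaviour is typical: on almost every $2$-step nilmanifold of real dimension $12$ with first Betti number $7$, no left-invariant complex structure admits such a subvariety, while a positive proportion of these nilmanifolds carry left-invariant complex structures.
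\end{abstract}

\maketitle

\section{Introduction}

A complex nilmanifold is a compact quotient $X=\Gamma\backslash G$ of a simply connected nilpotent Lie group, equipped with a left-invariant complex structure $J$. Its canonical bundle is trivial, but it is not K\"ahler unless it is a torus. As a real manifold, $X$ is an iterated torus bundle, and much of what is known about its complex geometry was obtained by making such a bundle structure holomorphic. This can be done if $X$ is complex parallelisable, which underlies the description of the Kuranishi space in \cite{Rol11} and the characterisation of the unobstructed case by Paulsen, Rollenske and Wehler \cite{PRW}. It can also be done if $J$ is \emph{rational}, that is, preserves the rational span of $\log\Gamma$. Console and Fino \cite{CF} used this to compute Dolbeault cohomology, and passed to nearby complex structures by deformation. Holomorphic torus bundles are likewise a main tool in the study of deformations in the large \cite{Rol09a} and of Teichm\"uller spaces \cite{Weh}.

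Rollenske observed that an individual complex structure need not be compatible with the lattice in this way \cite[Example~1.14]{Rol09a}. His example lives on the free $2$-step nilpotent Lie algebra with three generators, where an arbitrarily small deformation restores the fibration. Something similar happens for complex tori: a very general one has no subvarieties, but every torus deforms to a product of elliptic curves. Meromorphic functions on complex nilmanifolds were studied in \cite{FGV}, and subvarieties of general twistor deformations of hypercomplex nilmanifolds in \cite{AV}. These results leave a basic question open. Can every complex nilmanifold be deformed to an iterated holomorphic torus bundle?

We show that the answer is negative in a strong sense. Recall that \emph{deformation equivalence} is generated by declaring any two fibres of a proper holomorphic submersion over a disc to be equivalent. A closed analytic subset of $X$ is called \emph{non-trivial} if it is neither finite nor equal to $X$.

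\begin{thm}\label{thm: main}
For every $n\ge6$ there exists a $2$-step complex nilmanifold $X$ of dimension $n$ such that every compact complex manifold $X'$ deformation equivalent to $X$ has the following properties.
\begin{enumerate}
\item $X'$ is a complex nilmanifold, and its Kuranishi space $\Kur(X')$ is smooth of dimension $2n-3$.
\item $X'$ contains no non-trivial subvariety.
\end{enumerate}
\end{thm}

For $n=6$ we can control all left-invariant complex structures on the underlying real manifold, and almost any Lie algebra of the right size will do. A linear map $\mu\colon\Wedge^2\Q^7\to\Q^5$ defines a Lie bracket on $\R^7\oplus\R^5$ for which $\R^5$ is central. Let $M_\mu$ be the quotient of the associated group by any lattice inducing the given rational structure.

\begin{thm}\label{thm: generic}
For all $\mu\in\Hom(\Wedge^2\Q^7,\Q^5)$ outside a thin set, and for every left-invariant complex structure $J$ on $M_\mu$, the manifold $X=(M_\mu,J)$ satisfies the conclusion of Theorem~\ref{thm: main}. Left-invariant complex structures exist on $M_\mu$ for all $\mu$ in a non-empty open cone of $\Hom(\Wedge^2\R^7,\R^5)$.
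\end{thm}

Thin sets are meant in the sense of Hilbert's irreducibility theorem. They have density zero among the integral points \cite[Chapter~3]{Serre}, so both assertions apply to a positive proportion of all integral $\mu$.

\begin{cor}\label{cor: main}
\leavevmode
\begin{enumerate}
\item In every dimension $n\ge6$ there is a complex nilmanifold no deformation of which has a non-constant meromorphic function, or a non-constant holomorphic map to a complex space of smaller dimension.
\item There are nilmanifolds of real dimension $12$ which admit left-invariant complex structures, but no rational one.
\end{enumerate}
\end{cor}

The obstruction is arithmetic. Part of the complex structure, a pair of subspaces of the complexified Lie algebra, is rigid and hence defined over a number field. The remaining part moves freely and accounts for the $2n-3$ moduli. A subvariety would produce rational linear data in special position with respect to the rigid pair, and therefore with respect to all its Galois conjugates.

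The idea of forcing an irrational Hodge structure by topology, and of exploiting it through a Galois group, is taken from Voisin's solution of the Kodaira problem \cite{Voi}. An exact semipositive form was used to exclude subvarieties of Oeljeklaus--Toma manifolds by Ornea and Verbitsky \cite{OV}. Our treatment of limits extends the argument for tori in \cite{Cat}. That small deformations of complex nilmanifolds are again nilmanifolds is known in general by \cite{Rol09b,HST}; in our case there is a short direct proof, which we include.

We do not know whether examples exist in dimension four or five. Nothing is claimed about non-invariant complex structures outside the deformation classes above.

Section~\ref{sect: algebra} constructs the Lie algebras and uses no complex analysis. In Section~\ref{sect: geometry} we determine the deformation classes of the corresponding nilmanifolds, study their subvarieties, and prove the results stated above.

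\section{Isotropic pairs}\label{sect: algebra}

We fix $m\ge3$ and put $n=m+3$. Let $\fv=\R^{2m+1}$ and $\fz=\R^5$, with their standard rational structures. A \emph{bracket} is a linear map $\mu\colon\Wedge^2\fv_\C\to\fz_\C$. We write
\[
E=\{\chi\circ\mu\mid\chi\in\fz_\C^*\}\subset\Wedge^2\fv_\C^*.
\]
A property holds for a \emph{general} point of an irreducible variety if it holds on a non-empty Zariski open subset. For a constructible property it suffices to check this on a non-empty Euclidean open subset.

\subsection{Rigid and irrational pairs}

Let $\cG=\Gr(m+1,\fv_\C)\times\Gr(2,\fz_\C)$. For $\sigma=(B,Z)\in\cG$ we always denote by $A\subset\fv_\C^*$ the annihilator of $B$, which has dimension $m$.

\begin{defin}\label{def: pairs}
The pair $(B,Z)$ is \emph{isotropic} for $\mu$ if $\mu(B,B)\subset Z$. An isotropic pair is called
\begin{enumerate}
\item \emph{rigid} if $\phi=0$, $\psi=0$ are the only linear maps $\phi\colon B\to\fv_\C/B$ and $\psi\colon Z\to\fz_\C/Z$ with
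\begin{equation}\label{eq: rigid}
\mu(\phi x,y)+\mu(x,\phi y)=\psi(\mu(x,y))\quad\text{in $\fz_\C/Z$ for all $x,y\in B$};
\end{equation}
\item \emph{irrational} if all non-zero rational subspaces $T\subset\fv^*$ and $W\subset\fz$ satisfy
\[
\dim(T_\C\cap A)<\tfrac12\dim T,\qquad \dim(W_\C\cap Z)<\tfrac12\dim W;
\]
\item \emph{admissible} if $\mu$ is real, $A\cap\overline A=0$ and $Z\cap\overline Z=0$.
\end{enumerate}
For an admissible pair we choose $v_0\in\fv$ spanning $B\cap\overline B$, and $\zeta\in\fz^*$ whose complexification has kernel $Z\oplus\overline Z$. The real form $\zeta\circ\mu$ vanishes on $B$ and on $\overline B$, so it lies in $A\wedge\overline A$. The pair is \emph{definite} if $\zeta\circ\mu=\pm i\sum_j\alpha_j\wedge\overline\alpha_j$ for a basis $\alpha_1,\dots,\alpha_m$ of $A$.
\end{defin}

\begin{rem}\label{rem: rigid}
The isotropic pairs are the zeros of a section of the bundle with fibres $\Hom(\Wedge^2B,\fz_\C/Z)$ on $\cG$, and \eqref{eq: rigid} describes the kernel of its derivative. For a rigid pair we have $\mu(B,B)=Z$, as one sees by taking $\phi=0$. Moreover, $\mu(B,u)\subset Z$ implies $u\in B$, as one sees by taking $\psi=0$ and $\phi$ with image spanned by $u$. If in addition $\mu$ is rational and the pair is irrational, then $\mu$ is surjective, because its image is rational and contains $Z$.
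\end{rem}

Irrationality can be read off from four Galois conjugates. We say that four $k$-dimensional subspaces $U_1,\dots,U_4$ of $\C^{2k+1}$ are \emph{scattered} if there is no subspace $T\ne0$ with $\dim(T\cap U_i)\ge\frac12\dim T$ for all $i$. Four pairs $(B_i,Z_i)$ are scattered if both the $A_i$ and the $Z_i$ are.

\begin{lem}\label{lem: scattered}
Four general pairs are scattered. An isotropic pair defined over $\overline\Q$ which has four scattered Galois conjugates is irrational.
\end{lem}
\begin{proof}
Being scattered is an open condition since Grassmannians are complete, so one example suffices. We use one of the normal forms of the four subspace problem \cite{GP}. Let $P_k$ be the space of polynomials in $t$ of degree at most $k$. In $P_k\oplus P_{k-1}$ consider
\[
U_1=\{(f,0)\},\quad U_2=\{(0,f)\},\quad U_3=\{(f,f)\},\quad U_4=\{(tf,f)\},
\]
where $f$ runs through $P_{k-1}$. Suppose that $T$ satisfies the four inequalities. The first two give $T=T_1\oplus T_2$ with subspaces $T_1,T_2\subset P_{k-1}$ of equal dimension. The third gives $T_1=T_2$, and the fourth gives $tT_2\subset T_1$. Hence $T=0$.

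The second claim holds because a rational subspace meets conjugate subspaces in the same dimension.
\end{proof}

\subsection{Brackets with four prescribed pairs}

We now prescribe four pairs $\sigma_i=(B_i,Z_i)$ and look for brackets making all of them isotropic. Let $\cU\subset\cG^4$ be the Zariski open set defined by the following conditions.
\begin{enumerate}[label=(\alph*)]
\item The six spaces $Z_i+Z_j$, $i<j$, are hyperplanes, and any five of them have zero intersection.
\item We have $A_i\cap A_j=0$ for $i\ne j$, and
\begin{equation}\label{eq: span}
A_2\wedge A_3+A_2\wedge A_4+A_3\wedge A_4=\Wedge^2\fv_\C^*.
\end{equation}
\end{enumerate}
Condition (a) says that $\fz_\C$ can be identified with the hyperplane $\sum_{i<j}z_{ij}=0$ in $\C^6$ in such a way that $Z_i$ is cut out by the three coordinates involving the index $i$. To satisfy \eqref{eq: span}, take a basis $h_2,h_3,h_4,x_1,\dots,x_{m-1},y_1,\dots,y_{m-1}$ of $\fv_\C^*$ and put
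\begin{equation}\label{eq: standard}
A_2=\langle h_2,x_a\rangle,\qquad A_3=\langle h_3,y_a\rangle,\qquad A_4=\langle h_4,x_a+y_a\rangle,
\end{equation}
where $a$ runs from $1$ to $m-1$. Thus $\cU$ is not empty.

Let $\cP$ be the set of all $(\mu,\sigma_1,\dots,\sigma_4)$ such that $(\sigma_1,\dots,\sigma_4)\in\cU$ and each $\sigma_i$ is isotropic for $\mu$. In the coordinates above, such a bracket is the same as six forms
\begin{equation}\label{eq: six}
\omega_{ij}\in A_i\wedge A_j\qquad\text{with}\qquad\sum_{i<j}\omega_{ij}=0.
\end{equation}
By \eqref{eq: span}, the projection $\cP\to\cU$ is a vector bundle, and in each fibre the forms $\omega_{12},\omega_{13},\omega_{14}$ can be prescribed arbitrarily. In particular, $\cP$ is irreducible.

Rigidity will come from the following piece of linear algebra. For $m=3$ it is a version of Strassen's commutator argument \cite{Str}.

\begin{lem}\label{lem: net}
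Let $B$ and $Q$ be vector spaces of dimensions $m+1$ and $m$. Choose general linear maps $N_2,N_3,N_4\colon Q\to B^*$ and general planes $\Pi_1,\Pi_2\subset B^*$. If $\phi\colon B\to Q$ is linear and the three forms
\[
(x,y)\mapsto N_j(\phi x)(y)-N_j(\phi y)(x)
\]
lie in $\Wedge^2\Pi_1+\Wedge^2\Pi_2$, then $\phi=0$.
\end{lem}
\begin{proof}
The condition is open, so we only need an example. Let $b_0,\dots,b_m$ be a basis of $B$, and let $\Pi_1=\langle b_0^*,b_1^*\rangle$ and $\Pi_2=\langle b_2^*,b_3^*\rangle$. Evaluating $(N_2,N_3,N_4)$ at $b_k$ gives an arbitrary $3\times m$ matrix $S_k$. With $q_k=\phi(b_k)$ the equations become
\[
S_kq_l=S_lq_k\qquad\text{for }\{k,l\}\ne\{0,1\},\{2,3\}.
\]

For $m=3$ take $S_0=S_2=1$, $S_1=\operatorname{diag}(0,1,2)$, and let $S_3$ be a cyclic permutation matrix. Then $q_2=q_0$, $q_1=S_1q_0$, $q_3=S_3q_0$ and $[S_1,S_3]q_0=0$. The commutator is invertible, so all $q_k$ vanish.

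Now suppose that $S_0,\dots,S_{m-1}$ is an example for $m-1$. After a small perturbation, the third rows of these matrices span $\C^{m-1}$. Append a column to each matrix so that the third rows become a basis of $\C^m$. Let $S_m$ have a single non-zero entry, in position $(1,m)$. The third components of the equations $S_kq_m=S_mq_k$ give $q_m=0$. Their first components then show that the last coordinate of every $q_k$ vanishes. The remaining equations are those for $m-1$.
\end{proof}

\begin{lem}\label{lem: four rigid}
At a general point of $\cP$ all four pairs are rigid.
\end{lem}
\begin{proof}
Rigidity is open, and permutations of the indices act birationally on $\cP$. So it suffices to find one point at which $\sigma_1$ is rigid.

Choose data as in Lemma~\ref{lem: net}, together with further general planes $\Pi_3,\dots,\Pi_{m-1}$ in $B^*$. The images $H_j$ of the $N_j$ are three distinct hyperplanes, and they cut three distinct lines on each $\Pi_a$. Hence $\Pi_a$ has a basis $\xi_a\in H_2$, $\eta_a\in H_3$ with $\xi_a+\eta_a\in H_4$. For fixed $j$, the $m-1$ lines $\Pi_a\cap H_j$ are independent.

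Take $A_2,A_3,A_4$ as in \eqref{eq: standard}. Define $\rho\colon\fv_\C^*\to B^*$ by $x_a\mapsto\xi_a$ and $y_a\mapsto\eta_a$, choosing $\rho(h_j)$ so that $\rho$ maps $A_j$ isomorphically onto $H_j$. Then $\rho$ is surjective, and $A_1=\ker\rho$ meets the other $A_j$ trivially. We identify $B_1$ with $B$ by means of $\rho$, and choose an identification $\fv_\C/B_1=Q$. Then
\[
N_j\in\Hom(Q,H_j)=A_1\otimes A_j
\]
defines a form $\omega_{1j}\in A_1\wedge A_j$. Complete these three forms to a solution of \eqref{eq: six}.

The form $x_a\wedge y_a$ lies in all three summands of \eqref{eq: span}. We may therefore add
\[
s\,(x_1\wedge y_1,\ x_2\wedge y_2,\ -x_1\wedge y_1-x_2\wedge y_2)
\]
to $(\omega_{23},\omega_{24},\omega_{34})$ for any $s\in\C$. Now $z_{23},z_{24}$ are coordinates on $Z_1$, and $z_{12},z_{13},z_{14}$ are coordinates on $\fz_\C/Z_1$. Thus $\sigma_1$ is rigid if $\omega_{23}$ and $\omega_{24}$ span a plane in $\Wedge^2B^*$ which contains the three forms of Lemma~\ref{lem: net} only for $\phi=0$. For $s\to\infty$ this plane converges to $\Wedge^2\Pi_1+\Wedge^2\Pi_2$. Hence $\sigma_1$ is rigid for large $s$.
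\end{proof}

\begin{prop}\label{prop: existence}
For every $m\ge3$ there is a rational bracket with an isotropic pair which is rigid, irrational, admissible and definite.
\end{prop}
\begin{proof}
Let $\cP_\R\subset\cP$ be the subset where $\mu$ is real, $\sigma_2=\overline\sigma_1$ and $\sigma_4=\overline\sigma_3$. There $\sigma_1$ is admissible. Over a quadruple of this shape the fibre of $\cP$ is stable under conjugation. So $\cP_\R$ is a real vector bundle over the set of these quadruples, and it is a totally real submanifold of $\cP$ of maximal dimension. Every non-empty open subset of $\cP_\R$ is therefore Zariski dense in $\cP$.

The form $\zeta\circ\mu$ is a non-zero multiple of $\omega_{12}$, so it can be prescribed arbitrarily in $A_1\wedge\overline A_1$. Prescribe a definite form and replace $\mu$ by its real part. This shows that $\sigma_1$ is definite on a non-empty open subset of $\cP_\R$. By Lemmas~\ref{lem: scattered} and~\ref{lem: four rigid} we can shrink this subset so that the four pairs are also rigid and scattered.

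Let $L=\Q(e^{2\pi i/5})$. Since $L$ is dense in $L\otimes\R=\C^2$, the quadruples formed by the conjugates of a point of $\cG(L)$ are dense among the quadruples $(\sigma,\overline\sigma,\sigma',\overline{\sigma'})$. The fibre of $\cP$ over such a quadruple is Galois invariant, hence defined over $\Q$. So our open set contains a point where $\mu$ is rational and the $\sigma_i$ are conjugate. There $\sigma_1$ is irrational by Lemma~\ref{lem: scattered}.
\end{proof}

\subsection{General brackets on seven generators}

In this subsection $m=3$. Then $\cG$ has dimension $18$, which is also the rank of the bundle in Remark~\ref{rem: rigid}. Consequently a rigid pair persists under every small change of the bracket. The pairs of a general bracket need not be definite, and the next lemma serves as a substitute.

\begin{lem}\label{lem: spanning}
For a general bracket, $\Wedge^2\fv_\C^*$ is spanned by $E$ and the spaces $\Wedge^2A$ of all isotropic pairs.
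\end{lem}
\begin{proof}
The property is constructible. We establish it on an open set of perturbations of a degenerate bracket.

\emph{Step 1: the degenerate bracket.} Choose five general planes $\Pi_k\subset\fv_\C^*$ and generators $\omega_k$ of $\Wedge^2\Pi_k$. Let $\mu=(\omega_1,\dots,\omega_5)$. Each point $p=(p_1,p_2,p_3)$ of
\[
\cY=\PP(\Pi_1)\times\PP(\Pi_2)\times\PP(\Pi_3)
\]
gives an isotropic pair, with $A=\langle p_1,p_2,p_3\rangle$ and $Z=\{z_1=z_2=z_3=0\}$. This embeds $\cY$ into $\cG$.

Write $\omega_k=p_k\wedge q_k$ for $k\le3$. The $k$-th component of the left-hand side of \eqref{eq: rigid} is $(p_k\circ\phi)\wedge q_k$, and the three forms $p_k\circ\phi\in B^*$ are arbitrary. So the derivative in Remark~\ref{rem: rigid} has cokernel
\begin{equation}\label{eq: coker}
\bigoplus_{k=1}^3\Wedge^2V_k\big/\langle\omega_4,\omega_5\rangle,\qquad V_k=\fv_\C^*/(A+\Pi_k)\cong\C^3.
\end{equation}
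Call $p$ \emph{regular} if $\omega_4$ and $\omega_5$ are independent in each $\Wedge^2V_k$. At such a point the derivative has rank $15$, the codimension of $\cY$. In suitable local coordinates $(p,u)$ on $\cG$ and a suitable frame, the section defined by $\mu$ is then $(u,0)$.

Let $\delta=(\delta_1,\dots,\delta_5)$ be another bracket, with section $(\delta',\delta'')$ in this frame. For $\epsilon\ne0$ the isotropic pairs of $\mu+\epsilon\delta$ near $p$ are given by $u+\epsilon\delta'=0$ and $\delta''=0$. By \eqref{eq: coker}, on $\cY$ the latter equations read
\begin{equation}\label{eq: reduced}
D_k:=\det\nolimits_{\bigwedge^2V_k}(\delta_k,\omega_4,\omega_5)=0,\qquad k=1,2,3.
\end{equation}
By the implicit function theorem, every regular non-degenerate solution of \eqref{eq: reduced} extends to isotropic pairs of $\mu+\epsilon\tilde\delta$, for all small $\epsilon$ and all $\tilde\delta$ near $\delta$.

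\emph{Step 2: for general $\delta$, the products $p_1\wedge p_2$ of these solutions span $\Pi_1\wedge\Pi_2$.} This property is constructible and stable under perturbation, so one $\delta$ suffices. For $\{i,j,k\}=\{1,2,3\}$ take $\delta_k\in\Pi_i\wedge\Pi_j$. Its image in $\Wedge^2V_k$ is $f_k\,q_i\wedge q_j$, where $f_k$ is an arbitrary form of bidegree $(1,1)$ in $(p_i,p_j)$. Hence $D_k=f_kg_k$, where $g_k=\det(q_i\wedge q_j,\omega_4,\omega_5)$ also has bidegree $(1,1)$.

The curve $g_k=0$ is smooth, and at its general point $\omega_4$ and $\omega_5$ are independent in $\Wedge^2V_k$. Since the planes are general, this can be checked on an example. Let $a,a',b,b',h$ be a basis of $\fv_\C^*/\Pi_k$, and take
\[
\Pi_i=\langle a,a'\rangle,\quad\Pi_j=\langle b,b'\rangle,\quad\omega_4=(a+b)\wedge h,\quad\omega_5=(a'+b')\wedge(h+a).
\]
For $p_i=a'-sa$ and $p_j=b'-tb$, the two forms have coordinates $(0,1,1)$ and $(-t,s,t)$ in the basis $a\wedge b$, $a\wedge h$, $b\wedge h$. Thus $g_k=t-s$, and the forms are independent for $t\ne0$.

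Now let the $f_k$ be general. By Bertini's theorem each of the systems
\[
f_1=f_2=f_3=0,\qquad f_1=f_2=g_3=0,\qquad g_1=f_2=f_3=0
\]
has two solutions. They are regular and non-degenerate, and the three remaining forms do not vanish there. So we obtain six non-degenerate solutions of \eqref{eq: reduced}. Under $p\mapsto p_1\wedge p_2$ the curve $f_1=f_2=0$ embeds as a smooth conic in $\PP(\Pi_1\wedge\Pi_2)$, and the first four solutions span its plane. The last two give points of the Segre quadric off this conic, because $f_2=0$ determines $p_3$ from $p_1$, and $f_1\ne0$ there. These points lie outside the plane, which proves the claim.

\emph{Step 3: conclusion.} For general $\delta$, Step~2 holds after any permutation of the five indices. The finitely many spaces $\Wedge^2A$ obtained in this way, together with $\omega_1,\dots,\omega_5$, span
\[
\sum_{i<j}\Pi_i\wedge\Pi_j+\sum_k\Wedge^2\Pi_k=\Wedge^2\fv_\C^*.
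\]
By Step~1 the lemma holds for all $\mu+\epsilon\tilde\delta$ with $\epsilon\ne0$ small and $\tilde\delta$ near $\delta$. These brackets form an open set.
\end{proof}

\begin{prop}\label{prop: generic}
For $m=3$, every rational bracket outside a thin set has the following properties.
\begin{enumerate}
\item\label{it: pairs} All isotropic pairs are rigid and irrational.
\item\label{it: types} There is no subspace $B\subset\fv_\C$ with $\dim B\ge5$ and $\dim\mu(B,B)\le1$.
\item\label{it: four} We have $E\wedge\Wedge^2\fv_\C^*=\Wedge^4\fv_\C^*$.
\item\label{it: two} For every isotropic pair, the only rational linear form on $\Wedge^2\fv_\C^*$ vanishing on $E+\Wedge^2A$ is zero.
\end{enumerate}
\end{prop}
\begin{proof}
The variety $I$ of all $(\mu,\sigma)$ with $\sigma$ isotropic for $\mu$ is a vector bundle over $\cG$, defined over $\Q$. It has the same dimension as the space of brackets. By Lemmas~\ref{lem: scattered} and~\ref{lem: four rigid} and the persistence of rigid pairs, a general bracket has four scattered isotropic pairs. In particular $I$ dominates the space of brackets, and is finite and \'etale over a Zariski open subset. Over that subset all isotropic pairs are rigid.

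As $I$ is geometrically irreducible, Hilbert's irreducibility theorem \cite[Chapter~3]{Serre} shows that for rational $\mu$ outside a thin set, $\operatorname{Gal}(\overline\Q/\Q)$ permutes the isotropic pairs transitively. Now \ref{it: pairs} follows from Lemma~\ref{lem: scattered}, and \ref{it: two} from Lemma~\ref{lem: spanning}.

The other two properties hold for a general bracket. For \ref{it: types}, a five-dimensional subspace of $\fv_\C$ and a line in $\fz_\C$ depend on $14$ parameters and impose $40$ linear conditions on $\mu$. For \ref{it: four}, an example is given by $E=\langle e^{12},e^{13},e^{23},e^{45},e^{67}\rangle$, where $e^{ij}=e^i\wedge e^j$.
\end{proof}

\section{Deformations and subvarieties}\label{sect: geometry}

In the first three subsections, $\mu$ is a rational bracket and $(B,Z)$ is an isotropic pair which is rigid, irrational and admissible. By Remark~\ref{rem: rigid}, $\mu$ is surjective.

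\subsection{The complex nilmanifolds of an isotropic pair}

Let $\fg=\fv\oplus\fz$ be the Lie algebra with bracket $\mu$ and $\fz$ central. Its simply connected group $G$ is $\fg$ with the product
\[
(w,y)(v,z)=(w+v,\ y+z+\tfrac12\mu(w,v)).
\]
By Mal'cev's theorem \cite{Mal} there is a lattice $\Gamma\subset G$ whose rational span is $\fg_\Q$. We fix any such lattice and put $M=\Gamma\backslash G$. Elements of $\fg$ and $\fg^*$ are regarded as left-invariant vector fields and forms. The forms in $\fv^*$ are closed, and $d\chi=-\chi\circ\mu$ for $\chi\in\fz^*$. So $E$ consists of exact forms.

For $\tau\in\Hom(B,\fz_\C/Z)$ consider the $n$-dimensional subalgebra
\[
\fb_\tau=\{(v,z)\in\fg_\C\mid v\in B,\ z\equiv\tau(v)\bmod Z\}.
\]
Since $B\cap\overline B=\C v_0$ and $Z\oplus\overline Z=\ker\zeta$, we have
\begin{equation}\label{eq: transverse}
\fb_\tau\cap\overline{\fb_{\tau'}}=0\iff\zeta\tau(v_0)\ne\overline{\zeta\tau'(v_0)}.
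\end{equation}
Let $\cT$ be the open set where $\Imag\zeta\tau(v_0)\ne0$. For $\tau\in\cT$, the subalgebra $\fb_\tau$ is the space of $(0,1)$-vectors of a left-invariant complex structure $J$ on $M$. We call the resulting complex manifold $X_\tau$.

We need coordinates on the universal cover; see \cite{Kan,HRSTW} for arbitrary nilmanifolds. Choose a splitting $\fv_\C=Q\oplus B$, written $v=v'+v''$, and identify $Q\times\fz_\C/Z$ with $\C^n$. For any $\tau$, not necessarily in $\cT$, define
\[
\Phi_\tau\colon G\to\C^n,\qquad(v,z)\mapsto\bigl(v',\ z-\tfrac12\mu(v',v'')-\tau(v'')\bigr).
\]
The same formula on $G_\C$ is the quotient map by the right action of $\exp\fb_\tau$. It intertwines left multiplication by $\gamma=(w,y)$ with the affine map
\begin{equation}\label{eq: action}
(a,c)\mapsto\bigl(a+w',\ c+\lambda_\gamma(a)-\tau(w'')\bigr),
\end{equation}
where $\lambda_\gamma(a)=y+\frac12\mu(w+w'',a)-\frac12\mu(w',w'')$ does not depend on $\tau$. We write $\C^n_\tau$ for $\C^n$ with this action. The action preserves the standard holomorphic volume form. Its pull-back $\Omega_\tau$ is therefore a closed left-invariant $n$-form, and it spans the top exterior power of the annihilator of $\fb_\tau$.

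For $\tau\in\cT$ the map $\Phi_\tau$ is holomorphic. It is also bijective. Indeed, $\fv\to Q$ is surjective with kernel $\R v_0$, the space $\fz$ embeds in $\fz_\C/Z$ as the real hyperplane $\Imag\zeta=0$, and adding $tv_0$ to $v$ changes $\Imag\zeta(c)$ by $-t\Imag\zeta\tau(v_0)$. Hence $X_\tau=\Gamma\backslash\C^n_\tau$, and these manifolds form a holomorphic family over $\cT$.

\subsection{The deformation class}

By Kuranishi's theorem \cite{Kur}, every compact complex manifold $X$ has a versal deformation over a germ $\Kur(X)\subset H^1(X,\Theta_X)$. The derivative of a classifying map to $\Kur(X)$ is the Kodaira--Spencer map.

\begin{prop}\label{prop: small}
For $\tau\in\cT$ the space $\Kur(X_\tau)$ is smooth of dimension $2n-3$. Every deformation of $X_\tau$ is locally induced from the family over $\cT$.
\end{prop}
\begin{proof}
Put $\fb=\fb_\tau$. The Dolbeault complex of $\Theta$ is the Chevalley--Eilenberg complex of $\fb$ with coefficients in $C^\infty(M)\otimes\fg_\C/\fb$. By Cartan's formula, each element of $\fb$ acts on it by a null-homotopic map. We claim that for a left-invariant hermitian metric all harmonic forms are left-invariant.

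The central torus $\fz/(\Gamma\cap\fz)$ acts by holomorphic isometries, so the space of harmonic forms splits according to its characters. Let $\chi\in\fz^*$ be a non-zero character. Its kernel is a rational hyperplane, which does not contain $Z$ by irrationality. So some element of $Z\subset\fb$ acts on the $\chi$-isotypic subcomplex by a non-zero scalar, and this subcomplex is acyclic.

Thus the coefficients of a harmonic form are functions on the base torus of $M$. On such forms the Laplacian has constant coefficients, so each Fourier component of a harmonic form is harmonic. If $\xi\in\fv^*$ is a non-zero frequency, there is $x\in\fb$ with $\xi(x)\ne0$. On the corresponding finite-dimensional subcomplex, $x$ acts as a non-zero scalar plus a nilpotent map. This subcomplex is again acyclic, and the claim follows. In particular $H^1(X_\tau,\Theta)=H^1(\fb,\fg_\C/\fb)$.

A cocycle $f\colon\fb\to\fg_\C/\fb$ satisfies $f[x,y]=[fx,y]+[x,fy]$. By Remark~\ref{rem: rigid} we have $[\fb,\fb]=Z$, so $f(Z)\subset\fz_\C/Z$. Hence $f$ induces maps $\phi$ and $\psi$ satisfying \eqref{eq: rigid}, and these vanish. The space of cocycles is therefore $\Hom(B,\fz_\C/Z)$. By Remark~\ref{rem: rigid} again, the coboundaries form a copy of $\fv_\C/B$. Thus
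\[
\dim H^1(X_\tau,\Theta)=3(m+1)-m=2n-3.
\]
The Kodaira--Spencer map of the family over $\cT$ is the projection from cocycles to cohomology. So the classifying map is a submersion onto a neighbourhood of $0$ in $H^1(X_\tau,\Theta)$. Hence $\Kur(X_\tau)$ is smooth, and a local section of the classifying map gives the second assertion.
\end{proof}

To pass to limits we use that the first Betti number is odd. It leaves no room for additional closed holomorphic $1$-forms.

\begin{prop}\label{prop: large}
Every compact complex manifold deformation equivalent to $X_\tau$ is biholomorphic to $X_{\tau'}$ for some $\tau'\in\cT$.
\end{prop}
\begin{proof}
Let $\cX\to\Delta$ be a proper holomorphic submersion over a disc, one of whose fibres belongs to our family. The group $\Gamma$ acts on the universal cover $\widetilde\cX$. Let $S\subset\Delta$ be the set of all $s$ for which $\widetilde\cX_s$ is equivariantly biholomorphic to $\C^n_\tau$ for some $\tau\in\cT$. It is open by Proposition~\ref{prop: small}, and we show that it is closed.

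Let $s_k\in S$ converge to $s\in\Delta$, with equivariant biholomorphisms $(a_k,c_k)\colon\widetilde\cX_{s_k}\to\C^n_{\tau_k}$. Choose points $p_k\in\widetilde\cX_{s_k}$ converging to a point $p$. The coordinate change $(a,c)\mapsto(a-q,\ c-\frac12\mu(a,q)-r)$ turns \eqref{eq: action} into the action for $\tau-\mu(\,\cdot\,,q)$. So we may assume that $a_k(p_k)=0$ and $c_k(p_k)=0$.

Let $H\subset\fv_\C^*=H^1(\cX_s,\C)$ be the space of classes of closed holomorphic $1$-forms. Pluriharmonic functions on $\cX_s$ are constant, so $H\cap\overline H=0$ and $\dim H\le m$. We call a sequence of functions on the $\widetilde\cX_{s_k}$ \emph{bounded} if it is uniformly bounded on each compact subset of $\widetilde\cX$.

\emph{Claim. Let $U\subset\fv_\C^*$ be a subspace with $U\cap H=0$. Let $f_k$ be holomorphic functions with $f_k(p_k)=0$, and let $\theta_k\in U$. If $f_k\circ\gamma-f_k-\theta_k(\gamma)$ is bounded for each $\gamma\in\Gamma$, then $f_k$ and $\theta_k$ are bounded.}

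Take a compact set $K\subset\widetilde\cX$ whose translates cover the fibres over $s$ and all $s_k$. Put $r_k=\sup_K|f_k|+|\theta_k|$. It suffices to bound $r_k$. If $r_k\to\infty$ along a subsequence, then $f_k/r_k$ is bounded. By Montel's theorem a further subsequence of $(f_k,\theta_k)/r_k$ converges to a pair $(f,\theta)\ne(0,0)$. Here $f$ is holomorphic on $\widetilde\cX_s$, with $f(p)=0$ and $f\circ\gamma-f=\theta(\gamma)$. Then $\theta\in U\cap H=0$. So $f$ descends to $\cX_s$ and vanishes, a contradiction. This proves the claim.

We apply the claim with $U=0$ to the components of $a_k$. After passing to a subsequence, $a_k$ converges to a holomorphic map $a$ with $a\circ\gamma=a+w'$. This shows $A\subset H$, so $H=A$. Now apply the claim to the components of $c_k$, taking for $U$ the annihilator of $Q$. By \eqref{eq: action}, both $c_k$ and $\tau_k$ are bounded. Along a subsequence we obtain an equivariant holomorphic map $\Phi\colon\widetilde\cX_s\to\C^n_\tau$, where $\tau=\lim\tau_k$.

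The pull-back of the volume form under $\Phi$ descends to a holomorphic $n$-form $\Omega$ on $\cX_s$. Identify $\cX_s$ smoothly with $M$. Linear interpolation is an equivariant homotopy between $\Phi$ and $\Phi_\tau$, so $[\Omega]=[\Omega_\tau]$. By \eqref{eq: transverse}, $\Omega_\tau\wedge\overline{\Omega_{\tau'}}$ is a volume form for suitable $\tau'$. Hence $\Omega\ne0$. Being a limit of holomorphic $n$-forms without zeros, $\Omega$ has no zeros by Hurwitz's theorem. Moreover
\[
\int_M\Omega_\tau\wedge\overline{\Omega_\tau}=\int_M\Omega\wedge\overline\Omega\ne0,
\]
so $\tau\in\cT$. Thus $\Phi$ induces a local biholomorphism $\cX_s\to X_\tau$. It is an isomorphism on fundamental groups, hence a biholomorphism, and $s\in S$.
\end{proof}

\subsection{Subvarieties}

Fix $\tau\in\cT$ and write $X=X_\tau$. The elements of $A$ are closed holomorphic $1$-forms. Their common kernel is the abelian ideal
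\[
\ff=\R v_0\oplus\fz,
\]
which is therefore $J$-invariant. As $\fz$ has odd dimension, $\ff=\fz+J\fz$. Central translations are holomorphic, so all elements of $\ff$ are real parts of holomorphic vector fields. Thus $\Theta_X$ is an extension of the trivial holomorphic bundle with fibre $\fg/\ff$ by the trivial holomorphic bundle with fibre $\ff$. We regard tangent spaces of subvarieties as subspaces of $\fg$.

By irrationality we have the following two facts.
\begin{enumerate}[label=(I\arabic*)]
\item\label{it: I1} No non-zero rational subspace of $\fz$ is $J$-invariant.
\item\label{it: I2} No non-zero rational subspace $T\subset\fv^*$ satisfies $T_\C=A'\oplus\overline{A'}$ with $A'\subset A$. In particular, the line $\R v_0$ is not rational.
\end{enumerate}

\begin{prop}\label{prop: transverse}
Let $Y\subset X$ be an irreducible non-trivial subvariety of smallest dimension $d$. Then $T_yY\cap\ff=0$ at a general point $y\in Y$. Consequently,
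\begin{equation}\label{eq: positive}
\int_Y\kappa^d>0\qquad\text{for }\kappa=i\sum_j\alpha_j\wedge\overline\alpha_j,
\end{equation}
where $\alpha_1,\dots,\alpha_m$ is any basis of $A$.
\end{prop}
\begin{proof}
The inequality follows from the first assertion, because $\kappa$ is semipositive with kernel $\ff$. Let $\widehat Y\to Y$ be a resolution which is an isomorphism over the smooth locus. Assume that $T_yY\cap\ff\ne0$ at a general point.

\emph{Case 1: $d=1$.} The Maurer--Cartan form of $G$ pulls back to a non-zero holomorphic $1$-form $\theta$ on $\widehat Y$ with values in $(\ff,J)$. The lift of $\widehat Y\to X$ to universal covers is $g\exp\int\theta$ for some $g\in G$. So every period $\pi$ of $\theta$ satisfies $\Ad_g\pi\in\ff\cap\fg_\Q$. This intersection is $\fz_\Q$ by \ref{it: I2}, so $\pi\in\fz_\Q$. The periods thus span a rational subspace $W\subset\fz$.

A real linear form on $\ff$ vanishing on $W$ turns $\theta$ into an exact harmonic form, which is zero. So $W$ is the real span of the values of $\theta$. This span is non-zero and $J$-invariant, contradicting \ref{it: I1}.

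\emph{Case 2: $d\ge2$.} By minimality $Y$ contains no divisor, so its meromorphic functions are constant. The space $T_yY\cap\ff$ and the image of $T_yY$ in $\fg/\ff$ define meromorphic maps from $Y$ to Grassmannians, which must be constant. Hence at a general point $T_yY\cap\ff$ is the space $\fa$ of fields in $\ff$ tangent to $Y$. Likewise, the image of $T_yY$ in $\fg/\ff$ is cut out by the space $A'$ of forms in $A$ vanishing on $Y$.

The space $W=\fa\cap\fz$ is the Lie algebra of the stabiliser of $Y$ in the central torus, so it is rational. Since $\fa\ne0$ is $J$-invariant, \ref{it: I1} gives $\fa\not\subset\fz$. Thus $\fa=\R u\oplus W$ with $u\in v_0+\fz$.

Let $T\subset\fv^*$ be the kernel of $H^1(X,\R)\to H^1(\widehat Y,\R)$, a rational subspace. For $\xi\in T$ write $\xi=dh$ on $\widehat Y$. The flow of $u$ preserves the smooth locus of $Y$, and the bounded function $h$ has constant derivative $\xi(v_0)$ along it. So $\xi(v_0)=0$, that is, $\xi=\alpha+\overline\alpha$ with $\alpha\in A$. Then $h$ is pluriharmonic, hence constant, and $\alpha\in A'$. This shows $T_\C=A'\oplus\overline{A'}$, and \ref{it: I2} gives $A'=0$. At a general point we therefore have exact sequences
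\begin{equation}\label{eq: tangent}
0\to\fa\to T_yY\to\fg/\ff\to0,\qquad 0\to W\to T_yY\to\fv\to0.
\end{equation}

Since $Y\ne X$, we have $r=\dim W<5$. Let $z_1,\dots,z_5$ be a basis of $\fz$ starting with a basis of $W$, and let $\chi_1,\dots,\chi_5$ be the dual basis. As $\mu$ is surjective, $d\chi_5\ne0$. So there is $\beta\in\Wedge^{2m-1}\fv^*$ such that $\nu=d\chi_5\wedge\beta$ is a volume form on $\fv$. On $Y$ we have
\[
d(\chi_5\wedge\beta\wedge\chi_1\wedge\dots\wedge\chi_r)=\nu\wedge\chi_1\wedge\dots\wedge\chi_r,
\]
because each of the other terms has top degree on $Y$ and is killed by contraction with some $z_j\in W\subset T_yY$. Evaluate the right-hand side on a fixed oriented basis of $\fa$ followed by lifts of a fixed oriented basis of $\fg/\ff$. By \eqref{eq: tangent} the result is non-zero and independent of $y$. So this form has non-zero integral over $Y$, which contradicts Stokes' theorem on $\widehat Y$.
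\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Put $m=n-3$, take $\mu$ and $(B,Z)$ from Proposition~\ref{prop: existence}, and let $X$ be any of the manifolds $X_\tau$. By Proposition~\ref{prop: large}, every $X'$ in its deformation class is again of this form. Proposition~\ref{prop: small} gives (i). Since the pair is definite, $\kappa=\pm d\zeta$ for a suitable basis of $A$. So the integral in \eqref{eq: positive} vanishes for every subvariety of positive dimension, and Proposition~\ref{prop: transverse} gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: generic}]
Let $\mu$ be as in Proposition~\ref{prop: generic}, and let $\fb\subset\fg_\C$ be the subalgebra of $(0,1)$-vectors of $J$. Let $B$ be its image in $\fv_\C$ and $Z=\fb\cap\fz_\C$. Then
\[
\mu(B,B)\subset Z,\qquad\dim B+\dim Z=6,\qquad B+\overline B=\fv_\C,\qquad Z\cap\overline Z=0.
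\]
The third relation gives $\dim B\ge4$, and Proposition~\ref{prop: generic}~\ref{it: types} forces equality. So $(B,Z)$ is an admissible isotropic pair. It is rigid and irrational by Proposition~\ref{prop: generic}~\ref{it: pairs}, and $\fb=\fb_\tau$ for some $\tau\in\cT$. In view of Propositions~\ref{prop: small} and~\ref{prop: large}, it remains to show that no $X_\tau$ contains a subvariety $Y$ as in Proposition~\ref{prop: transverse}.

By Proposition~\ref{prop: generic}~\ref{it: four} the form $\kappa^2$ is exact, so \eqref{eq: positive} implies that $Y$ is a curve. Integration over $Y$ is then a rational linear form on $\Wedge^2\fv_\C^*$. It vanishes on the exact forms in $E$ and on the $(2,0)$-forms in $\Wedge^2A$, but not on $\kappa$. This contradicts Proposition~\ref{prop: generic}~\ref{it: two}.

Finally, for $m=3$ the rigid admissible pair of Proposition~\ref{prop: existence} persists under small real perturbations of $\mu$ and under scaling. So left-invariant complex structures exist on a non-empty open cone of brackets.
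\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: main}]
The zero divisor of a non-constant meromorphic function is a non-trivial subvariety. So is any non-empty fibre of a non-constant holomorphic map to a space of smaller dimension. Hence (i) follows from Theorem~\ref{thm: main}. For (ii), take $\mu$ satisfying both assertions of Theorem~\ref{thm: generic}. If $J$ were rational, then so would be $\fz+J\fz=\R v_0\oplus\fz$, contrary to \ref{it: I2}.
\end{proof}

\end{document}
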